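\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\both}{\mathsf{both}}
\newcommand{\some}{\mathsf{some}}
\newcommand{\coal}[1]{[\!\langle #1\rangle\!]}

\title{A Short Proof that Quantified Public Announcement Logics\\
with Common Knowledge are $\Sigma^1_1$-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galimullin and Kuijer proved that satisfiability on $S5$-models is
$\Sigma^1_1$-hard for arbitrary, group and coalition announcement logic with
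common knowledge. We give a shorter proof. We read a model as a directed graph
whose edges are the states, and use a single quantifier to obtain one
commutation property of that graph. Both the tiling and its recurrence follow
from this property. The proof is the same for the three logics, and it needs two
agents rather than three.
\end{abstract}

\section{Introduction}

\textbf{Quantified Public Announcement Logics.}
\emph{Public announcement logic} (PAL) \cite{plaza} describes how knowledge
changes when a true formula is revealed to all agents. Its quantified extensions
can also say that some announcement, or every announcement, has a given effect.
In \emph{arbitrary PAL} (APAL) \cite{apal} any quantifier-free formula may be
announced. In \emph{group announcement logic} (GAL) \cite{gal} the members of a
group announce things they know, and in \emph{coalition announcement logic}
(CAL) \cite{cal} the remaining agents get to speak at the same time. Adding
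common knowledge gives the logics APALC, GALC and CALC \cite{ag,gk}, which are
collectively called QPALCs.

\medskip\noindent
\textbf{Earlier Results on Satisfiability.}
French and van Ditmarsch \cite{fd} showed by a tiling argument that APAL is
undecidable. {\AA}gotnes, van Ditmarsch and French \cite{adf} proved
undecidability for APAL, GAL and CAL with two agents. Galimullin and Kuijer
\cite{gk} then showed that the QPALCs are $\Sigma^1_1$-hard, and so have no
finitary axiomatisations. They reduce from Harel's recurring tiling problem
\cite{harel85,harel86}, which Miller and Moss \cite{mm} had applied to iterated
announcements.

The proof in \cite{gk}, the only one we know of, uses three agents and
represents a tile by five states. Five quantified constraints ensure that
coordinates can be assigned throughout an arbitrary model, and that squares with
equal coordinates are indistinguishable. Recurrence is expressed by saying that
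no grid is left once certain rows are removed.

\medskip\noindent
\textbf{Overview of the paper and our result.}
We reprove the theorem of \cite{gk} without showing that arbitrary models are
grids. We regard equivalence classes as vertices and states as edges, and orient
the edges with two propositional variables. Write $\R\varphi$ and $\U\varphi$
for `$\varphi$ holds at some right successor' and `$\varphi$ holds at some upper
successor'. One quantified formula gives, for $\D\in\{\R,\U\}$, the following
property:
\begin{quote}
if a vertex satisfies $\D\U\U\varphi$, then all its upper successors satisfy
$\D\U\varphi$.
\end{quote}
The case $\D=\R$ makes neighbouring columns fit together, however they are
chosen. The case $\D=\U$ turns the undirected paths supplied by common knowledge
into directed ones, which gives recurrence.

Several ingredients come from earlier work. Forcing agreement between distant
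states by a quantifier goes back to \cite{fd}, and handling CAL through the
grand coalition to \cite{adf}. From \cite{gk} we take the choice of the tiling
problem and the idea of testing recurrence by cutting the model with an
announcement. The view of states as edges is the two-agent case of simplicial
semantics \cite{glr}, and formulas evaluated at vertices occur in \cite{gkl}.
Commutation axioms are a standard tool for products of modal logics
\cite{gkwz}, and orienting a symmetric relation by modular counting is folklore.
The only result that our proof assumes is Harel's theorem.

\medskip\noindent
\textbf{Outline of the paper.}
Section~\ref{sec:logics} defines the logics, Section~\ref{sec:main} contains the
proof, and Section~\ref{sec:disc} compares it with the original one.

\section{Quantified Public Announcement Logics with Common Knowledge}
\label{sec:logics}

Fix a countably infinite set $P$ of propositional variables and a finite set $A$
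of agents that contains two distinct agents $a$ and $b$.

\begin{definition}
The language $\mathsf{PALC}$ is given by
\[
\varphi ::= p \mid \neg\varphi \mid (\varphi\land\varphi) \mid \square_c\varphi
\mid \blacksquare_G\varphi \mid [\varphi]\varphi
\qquad (p\in P,\ c\in A,\ G\subseteq A).
\]
Adding the clause $[!]\varphi$, $[G]\varphi$ or $\coal{G}\varphi$ gives
$\mathsf{APALC}$, $\mathsf{GALC}$ or $\mathsf{CALC}$, respectively. Formulas
built with the first four clauses alone are \emph{epistemic}. The duals of
$\square_c$, $\blacksquare_G$ and $[\psi]$ are $\lozenge_c$, $\blacklozenge_G$
and $\langle\psi\rangle$. We write $\psi_G$ and $\chi_G$ for formulas of the
form $\bigwedge_{c\in G}\square_c\psi_c$ with all $\psi_c\in\mathsf{PALC}$. The
empty conjunction is $\top$.
\end{definition}

\begin{definition}
A \emph{model} $M=(S,\sim,V)$ consists of a non-empty set $S$ of states, an
equivalence relation $\sim_c$ on $S$ for each $c\in A$, and a valuation
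$V\colon P\to 2^S$. A \emph{submodel} is the restriction of $M$ to a non-empty
set of states, and $M^\psi$ is the restriction to the states satisfying $\psi$.
Let $\sim_G$ be the least equivalence relation containing $\sim_c$ for all
$c\in G$. Variables and Boolean connectives are interpreted as usual, and
\begin{alignat*}{2}
&M_s\models\square_c\varphi &\quad\text{iff}\quad&
  M_{s'}\models\varphi\text{ for all }s'\sim_c s,\\
&M_s\models\blacksquare_G\varphi &\quad\text{iff}\quad&
  M_{s'}\models\varphi\text{ for all }s'\sim_G s,\\
&M_s\models[\psi]\varphi &\quad\text{iff}\quad&
  M_s\not\models\psi\text{ or }M^\psi_s\models\varphi,\\
&M_s\models[!]\varphi &\quad\text{iff}\quad&
  M_s\models[\psi]\varphi\text{ for all }\psi\in\mathsf{PALC},\\
&M_s\models[G]\varphi &\quad\text{iff}\quad&
  M_s\models[\psi_G]\varphi\text{ for all }\psi_G,\\
&M_s\models\coal{G}\varphi &\quad\text{iff}\quad&
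  \text{for all $\psi_G$ true at $s$ there is $\chi_{A\setminus G}$ with }
  M_s\models\langle\psi_G\land\chi_{A\setminus G}\rangle\varphi.
\end{alignat*}
\end{definition}

From now on $\blacksquare$ and $\blacklozenge$ refer to the group $\{a,b\}$, and
$\Q$ is any one of $[!]$, $[A]$ and $\coal{A}$. We use just two facts about
$\Q$.
\begin{itemize}
\item[(Q1)] If $\varphi$ is true at $s$ in every submodel of $M$ containing $s$,
then $M_s\models\Q\varphi$.
\item[(Q2)] If $M_s\models\Q\varphi$, then $M_s\models[\square_c\psi]\varphi$
for every agent $c$ and every epistemic $\psi$.
\end{itemize}
Both are immediate for $[!]$. They hold for $[A]$ as well, since in (Q2) the
agents other than $c$ can announce that they know $\top$. Finally,
$\coal{A}\varphi$ is equivalent to $[A]\varphi$, because $\chi_\varnothing=\top$.

\section{The Satisfiability Problem of QPALCs is $\Sigma^1_1$-hard}
\label{sec:main}

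\begin{definition}
A \emph{tile} $\tau$ assigns a colour to each of $\mathsf{north}$,
$\mathsf{south}$, $\mathsf{east}$ and $\mathsf{west}$. A \emph{tiling} by a
finite set $\T$ of tiles is a map $f\colon\N\times\N\to\T$ such that, for all
$i,j\in\N=\{0,1,\dots\}$,
\[
f(i,j)(\mathsf{north})=f(i,j+1)(\mathsf{south})
\quad\text{and}\quad
f(i,j)(\mathsf{east})=f(i+1,j)(\mathsf{west}).
\]
Given $\tau^\ast\in\T$, the tiling is \emph{recurring} if $f(0,j)=\tau^\ast$ for
infinitely many $j$.
\end{definition}

Harel \cite{harel85,harel86} proved that the set of pairs $(\T,\tau^\ast)$ that
have a recurring tiling is $\Sigma^1_1$-complete. Fix a pair $(\T,\tau^\ast)$.
We use distinct variables $p$, $q$, $u$, $\star$, and one further variable for
each $\tau\in\T$, also written $\tau$. The variables $\star$ and $\tau$ are
called \emph{labels}.

\subsection{Reading a Model as a Graph}

Consider a model in which every state satisfies
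\[
\mathit{levels} := (p\to\square_a p)\land(q\to\square_b q),
\]
so that $p$ is constant on each $a$-class and $q$ on each $b$-class. Put
\[
\ell_0:=p,\qquad \ell_1:=q,\qquad \ell_2:=\neg p,\qquad \ell_3:=\neg q .
\]
Indices $n$ are taken modulo $4$. The modalities $\square_n$ and $\lozenge_n$
are those of agent $a$ for even $n$, and those of agent $b$ for odd $n$.

The \emph{graph} of the model has one vertex for each $a$-class and one for each
$b$-class. The \emph{level} of an $a$-class is the $n\in\{0,2\}$ such that
$\ell_n$ holds on it, and the level of a $b$-class is the $n\in\{1,3\}$ such
that $\ell_n$ holds on it. Each state is an \emph{edge} that joins its $a$-class
to its $b$-class; parallel edges are allowed. The two ends have levels $n$ and
$n+1$ for exactly one $n$, and we direct the edge from level $n$ to level $n+1$.
Thus the edges leaving a vertex $X$ of level $n$ are the states in $X$ that
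satisfy $\ell_{n+1}$.

An edge is a \emph{$\U$-edge} (up) if it satisfies $\kappa_\U:=u$, and an
\emph{$\R$-edge} (right) if it satisfies $\kappa_\R:=\neg u$. The letter $\D$
ranges over $\{\R,\U\}$, and $X\xrightarrow{\D}Y$ means that there is a
$\D$-edge from $X$ to $Y$.

Two states are $\sim_{\{a,b\}}$-related exactly when they lie in the same
connected component of the graph, ignoring directions. The graph of a submodel
consists of the surviving edges and their ends, with the same levels, directions
and kinds of edges.

\emph{Vertex formulas} are built from $\top$ and labels by Boolean connectives
and the operators $\R$ and $\U$. A vertex $X$ satisfies a label $\lambda$ if
$\lambda$ is true at some edge leaving $X$. It satisfies $\D\varphi$ if
$X\xrightarrow{\D}Y$ for some $Y\models\varphi$. We translate a vertex formula
$\varphi$ into an epistemic formula $\varphi^{(n)}$ by
\[
\lambda^{(n)}:=\lozenge_n(\ell_{n+1}\land\lambda),\qquad
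(\D\varphi)^{(n)}:=\lozenge_n(\ell_{n+1}\land\kappa_\D\land\varphi^{(n+1)}),
\]
leaving $\top$ and the Boolean connectives unchanged. These clauses restate the
truth conditions. So, by induction on $\varphi$, for every vertex $X$ of level
$n$ and every $s\in X$, we have $X\models\varphi$ iff $\varphi^{(n)}$ is true at
$s$. Hence the formulas
\[
\both(\varphi):=\bigwedge_{n=0}^{3}(\ell_n\to\varphi^{(n)})
\qquad\text{and}\qquad
\some(\varphi):=\neg\both(\neg\varphi)
\]
say of an edge that both of its ends satisfy $\varphi$, and that at least one
does.

\subsection{Encoding a Tiling}

Our first vertex formula says that successors exist, that every vertex carries a
tile, that $\star$ implies the designated tile, and that colours match.
Horizontal matching is checked one row above the current vertex.
\begin{align*}
\mathit{tile} := {}& \R\top\land\U\top\land\bigvee_{\tau\in\T}\tau
  \land(\star\to\tau^\ast)\\
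&\land\bigwedge_{\tau(\mathsf{north})\neq\tau'(\mathsf{south})}
  \neg(\tau\land\U\tau')
\ \land\bigwedge_{\tau(\mathsf{east})\neq\tau'(\mathsf{west})}
  \neg(\U\tau\land\R\U\tau').
\end{align*}
The second says that if going $\D$ and then up can lead to a vertex with an
outgoing $\U$-edge, then going up and then $\D$ cannot lead to a vertex without
one.
\[
\mathit{meet} := \bigwedge_{\D\in\{\R,\U\}}
  \neg(\D\U\U\top\land\U\D\neg\U\top).
\]
We require the latter to hold after every announcement:
\[
\Psi := \blacksquare\big(\mathit{levels}\land\both(\mathit{tile})
  \land\Q\,\both(\mathit{meet})\big).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=1.2]
\foreach \i in {0,...,3} \foreach \j in {0,...,2} {
  \pgfmathtruncatemacro{\lev}{mod(\i+\j,4)}
  \node[circle,draw,inner sep=2pt] (v\i\j) at (\i,\j) {\lev};
}
\foreach \i/\k in {0/1,1/2,2/3} \foreach \j in {0,1,2}
  \draw[->] (v\i\j) -- (v\k\j);
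\foreach \i in {0,1,2,3} \foreach \j/\k in {0/1,1/2}
  \draw[->] (v\i\j) -- (v\i\k);
\begin{scope}[xshift=5.5cm]
\node (X) at (0,0) {$X$};
\node (Xp) at (0,1) {$X'$};
\node (Z) at (1.2,1) {$Z$};
\node (W) at (1.2,2) {$\cdot$};
\node (Y1) at (2.4,0) {$Y_1$};
\node (Y2) at (2.4,1) {$Y_2$};
\node (Y3) at (2.4,2) {$Y_3$};
\draw[->] (X) -- (Y1);
\draw[->] (Y1) -- (Y2);
\draw[->] (Y2) -- (Y3);
\draw[->] (X) -- (Xp);
\draw[->] (Xp) -- (Z);
\draw[->,dashed] (Z) -- (W);
\end{scope}
\end{tikzpicture}
\caption{Left: a corner of the model $M^f$. Arrows are states, and circles are
equivalence classes marked with their levels. Right: the proof of
Lemma~\ref{lem:key} for $\D=\R$.}
\label{fig:graph}
\end{figure}

Given a tiling $f$, we define a model $M^f$ (Figure~\ref{fig:graph}, left). Its
states are the edges $(i,j)\to(i+1,j)$ and $(i,j)\to(i,j+1)$ of the grid
$\N\times\N$. The edges incident with $(i,j)$ form an $a$-class if $i+j$ is
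even, and a $b$-class if $i+j$ is odd. Every edge has one even and one odd end,
so this defines two partitions. Any other agent has the identity relation. The
valuation is as follows.
\begin{itemize}
\item $p$ holds at the edges that have an end $(i,j)$ with
$i+j\equiv0\pmod 4$, and $q$ at those that have an end with
$i+j\equiv1\pmod 4$. The variable $u$ holds at the vertical edges.
\item $\tau$ holds at the edges leaving $(i,j)$ iff $f(i,j)=\tau$, and $\star$
holds at them iff $i=0$ and $f(0,j)=\tau^\ast$.
\end{itemize}

\begin{lemma}\label{lem:there}
For every tiling $f$, the formula $\Psi$ is true at all states of $M^f$.
\end{lemma}

\begin{proof}
By construction $\mathit{levels}$ holds everywhere, and the graph of $M^f$ is
the grid, with $(i,j)$ at level $i+j$. All vertices satisfy $\mathit{tile}$
since $f$ is a tiling. In any subgraph of the grid, going $\D$ and then up from
a vertex ends at the same place as going up and then $\D$, whenever both are
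possible. So $\mathit{meet}$ holds at all vertices of all subgraphs, and (Q1)
gives $\Q\,\both(\mathit{meet})$.
\end{proof}

For the other direction, suppose that $M_s\models\Psi$, and let $N$ be the
restriction of $M$ to the $\sim_{\{a,b\}}$-class of $s$. This restriction does
not affect quantifier-free formulas that mention only the agents $a$ and $b$.
Hence $\mathit{levels}$ holds throughout $N$, and all vertices of $N$ satisfy
$\mathit{tile}$. By (Q2), all states of $N$ also satisfy
\begin{equation}\label{eq:inst}
[\square_k\psi]\,\both(\mathit{meet})
\quad\text{for every $k$ and every epistemic $\psi$ over the agents $a,b$.}
\end{equation}
The next two lemmas are about the graph of $N$.

\begin{lemma}\label{lem:key}
Let $\varphi$ be a vertex formula and $\D\in\{\R,\U\}$. If
$X\models\D\U\U\varphi$ and $X\xrightarrow{\U}X'$, then $X'\models\D\U\varphi$.
\end{lemma}

\begin{proof}
Choose paths
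\[
X\xrightarrow{\D}Y_1\xrightarrow{\U}Y_2\xrightarrow{\U}Y_3\models\varphi
\qquad\text{and}\qquad
X\xrightarrow{\U}X'\xrightarrow{\D}Z,
\]
where $Z$ exists because $X'\models\mathit{tile}$ (Figure~\ref{fig:graph},
right). Let $X$ have level $n$, and put $k=n+3$. Announce
$\square_k(\ell_k\to\varphi^{(k)})$. This deletes exactly the edges that have an
end of level $k$ falsifying $\varphi$. The only vertex of level $k$ on our two
paths is $Y_3$, so both paths survive.

By \eqref{eq:inst}, applied at the edge from $X$ to $X'$, the vertex $X$
satisfies $\mathit{meet}$ in the new graph. It also satisfies $\D\U\U\top$
there, so some $\U$-edge leaving $Z$ has survived. As $Z$ has level $n+2$, this
edge leads to a vertex of level $k$, which must therefore satisfy $\varphi$ in
$N$. So in $N$ we have $Z\models\U\varphi$ and $X'\models\D\U\varphi$.
\end{proof}

\begin{lemma}\label{lem:back}
For every infinite path $X_{0,0}\xrightarrow{\U}X_{0,1}\xrightarrow{\U}\cdots$
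there is a tiling $f$ such that $f(0,j)=\tau^\ast$ whenever
$X_{0,j+1}\models\star$.
\end{lemma}

\begin{proof}
Choose any path $X_{0,0}\xrightarrow{\R}X_{1,0}\xrightarrow{\R}\cdots$ and, for
each $i\geq1$, any path $X_{i,0}\xrightarrow{\U}X_{i,1}\xrightarrow{\U}\cdots$.
Let $f(i,j)$ be a tile true at $X_{i,j+1}$, taking $\tau^\ast$ if possible. By
$\mathit{tile}$, these choices can be made, the condition on $\star$ holds, and
vertical neighbours match.

Now let $\tau=f(i,j)$ and $\tau'=f(i+1,j)$. Then
$X_{i,0}\models\R\U^{j+1}\tau'$. Applying Lemma~\ref{lem:key} $j$ times along
column $i$ gives $X_{i,j}\models\R\U\tau'$. Since also $X_{i,j}\models\U\tau$,
the formula $\mathit{tile}$ yields $\tau(\mathsf{east})=\tau'(\mathsf{west})$.
\end{proof}

\subsection{Encoding the Recurring Tile}

It remains to obtain a $\U$-path with infinitely many stars. The announcement
$\mathit{cut}$ below keeps only the $\U$-edges, and of these only the ones with
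neither end two steps below a star. The formula $\mathit{recur}$ says that if an
edge at a star survives, then it is connected to a dead end.
\begin{align*}
\mathit{cut} &:= u\land\both(\neg\U\U{\star}),\\
\mathit{recur} &:= \some(\star)\to
  [\mathit{cut}]\,\blacklozenge\,\some(\neg\U\top).
\end{align*}

\begin{theorem}\label{thm:red}
The pair $(\T,\tau^\ast)$ has a recurring tiling if and only if the formula
$\Phi:=\Psi\land\some(\star)\land\blacksquare\,\mathit{recur}$ is satisfiable.
\end{theorem}

\begin{proof}
Let $f$ be a recurring tiling. In $M^f$, take an edge $e$ that has a starred end
and survives $\mathit{cut}$. It is a vertical edge of column $0$. Infinitely
many vertices of that column satisfy $\U\U{\star}$, so some edge of the column
above $e$ is deleted. The lowest such edge starts at a vertex that is still
connected to $e$ and no longer has an outgoing $\U$-edge. Thus $\mathit{recur}$
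holds everywhere. By Lemma~\ref{lem:there}, $\Phi$ is true at any edge with a
starred end.

Conversely, let $M_s\models\Phi$, and let $N$ be as before. Then $N$ has a
starred vertex, and $\mathit{recur}$ holds throughout $N$. Call a vertex
\emph{good} if in $N$ it satisfies $\U^m{\star}$ for some $m\geq2$. Every
$\U$-edge $Y\xrightarrow{\U}Z$ of $N$ has the following two properties.
\begin{itemize}
\item[(i)] \emph{If the edge is deleted by $\mathit{cut}$, then $Y$ is good.}
Indeed, $Y$ or $Z$ satisfies $\U\U{\star}$.
\item[(ii)] \emph{If the edge survives, then $Y$ is good iff $Z$ is good.} If
$Z$ is good, then clearly so is $Y$. Suppose that $Y\models\U^m{\star}$ with
$m\geq2$. As the edge survives, $m\geq3$. Lemma~\ref{lem:key} with $\D=\U$ gives
$Z\models\U^{m-1}{\star}$, so $Z$ is good.
\end{itemize}

Let $X$ be any starred vertex, and take a $\U$-edge leaving it. If this edge is
deleted, then $X$ is good by (i). If it survives, then by $\mathit{recur}$ an
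undirected path of surviving edges, all of them $\U$-edges, joins $X$ to a
vertex $Y$ that no surviving $\U$-edge leaves. In $N$ some $\U$-edge does leave
$Y$, so $Y$ is good by (i), and then $X$ is good by (ii).

So from every starred vertex a $\U$-path of positive length leads to a starred
vertex. Concatenating such paths gives an infinite $\U$-path that is starred at
infinitely many positions, and Lemma~\ref{lem:back} turns it into a recurring
tiling.
\end{proof}

The formula $\Phi$ is computable from $(\T,\tau^\ast)$. Depending on the choice
of $\Q$, it belongs to $\mathsf{APALC}$, $\mathsf{GALC}$ or $\mathsf{CALC}$.
Harel's theorem therefore gives the main result.

\begin{theorem}\label{thm:main}
For every finite set of at least two agents, satisfiability on $S5$-models is
$\Sigma^1_1$-hard for each of APALC, GALC and CALC.
\end{theorem}

A formula is satisfiable iff its negation is not valid, so the three sets of
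validities are $\Pi^1_1$-hard, and in particular not arithmetical. The theorems
of a finitary proof system, on the other hand, are recursively enumerable (RE).
We thus recover the two corollaries of \cite{gk}.

\begin{corollary}
With at least two agents, no QPALC has an RE or co-RE set of validities.
\end{corollary}

\begin{corollary}
With at least two agents, no QPALC has a sound and complete finitary
axiomatisation.
\end{corollary}

\section{Discussion}
\label{sec:disc}

Table~\ref{tab:compare} compares the two proofs. Most of the saving has two
sources. First, when classes are vertices and states are edges, the formula
$\mathit{levels}$ alone makes a model a directed graph, so tiles need no
internal structure. Second, we never show that two vertices are
indistinguishable. A model of $\Phi$ may branch, and Lemma~\ref{lem:key}
guarantees that the columns we pick in it fit together anyway.

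\begin{table}[ht]
\centering
\small
\begin{tabular}{lll}
 & Proof in \cite{gk} & This proof\\
\hline
Agents & three & two\\
Quantified grid constraints & five & one\\
Quantifiers in the recurrence clause & yes & no\\
Coordinates for all reachable states & needed & not needed\\
GALC and CALC & by adapting the APALC proof & same proof\\
\end{tabular}
\caption{The two reductions from the recurring tiling problem.}
\label{tab:compare}
\end{table}

Since only (Q1) and (Q2) are used, Theorem~\ref{thm:main} also holds if the
quantifiers range over epistemic formulas, with or without common knowledge,
instead of over $\mathsf{PALC}$. The number of agents cannot be lowered: with
one agent common knowledge adds nothing to the language, and the one-agent
versions of APAL, GAL and CAL are decidable \cite{adf}.

Common knowledge is used to make the constraints global, and once more inside
$\mathit{recur}$, to demand a finite path to a dead end. Our argument depends on
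that last use. It therefore does not settle whether APAL, GAL and CAL themselves
have finitary axiomatisations.

\end{document}
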